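# A thick–thin decomposition of J-holomorphic curves with constants independent of the energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groman's thick–thin decomposition bounds the derivative of a J-holomorphic curve, and the geometry of its thick part, exponentially in the energy. We obtain bounds independent of both energy and genus, with or without Lagrangian boundary. They hold in a metric obtained by puncturing the domain at linearly many points. A change of metric is necessary: we show that in Groman's normalization the exponential cannot be avoided. In genus zero, we replace the exponential Lipschitz constant in Swaminathan's quantitative Gromov compactness theorem by a constant, and his doubly exponential covering number by one that is singly exponential in the energy.

## 1. Introduction

### Setting

Let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be a nonconstant J-holomorphic curve with compact connected domain. If $\partial\Sigma=\emptyset$, put $S=\Sigma$. Otherwise let $S$ be the complex double, with conjugation $\sigma$. *Invariant* means $\sigma$-invariant. A set is *clean* if it is invariant or disjoint from its conjugate. For closed curves, ignore all references to $\sigma$.

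Let $g$ be the genus of $S$. Let $\mu$ be the measure $u^*\omega$, extended by reflection, and put $E=\mu(S)$. Its density in a conformal metric $h$ is $e_h=\frac12|du|_h^2$.

Write $\mathbb D_r=\{|z|<r\}$, $\mathbb D=\mathbb D_1$ and $S^1=\mathbb R/2\pi\mathbb Z$. A *disc* is a holomorphic embedding $\phi:\mathbb D\to S$, and $e_\phi$ is the Euclidean density of $\phi^*\mu$. A *cylinder* is a conformally embedded copy of $(-T,T)\times S^1$. It has coordinate $\zeta=s+i\theta$, *depth* $\tau=T-|s|$, and density $e_{st}$ in the standard flat metric.

Theorems A and B use only that $\mu$ is invariant, has continuous density, and satisfies the following.

* **(G)** If $\phi$ is a disc, $\phi(\mathbb D)\cap\partial\Sigma$ is connected or empty, and $\mu(\phi(\mathbb D))<\delta_1$, then $e_\phi(0)\le c_1\mu(\phi(\mathbb D))$.
* **(C)** If $I$ is a clean cylinder with $\mu(I)<\delta_2$, then $\mu\{\tau\ge t\}\le e^{-c_3t}\mu(I)$ for $c_2<t<T$.
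* **(Q)** If $g\le1$, then $E\ge\delta_3$.

These are also the analytic inputs of [G]. Properties (G) and (C) hold with uniform constants for compact $M,L$, and in the noncompact bounded settings of Groman–Solomon [GS, Theorem 2.8]. Property (Q) is energy quantization; see [G, §7]. Positive constants $C,c,\varepsilon_0$ depend only on the $c_i,\delta_i$, and $C,c$ may change from line to line.

### Previous results

A *geodesic annulus* lies between concentric geodesic circles of radii less than the injectivity radius. A *geodesic cylinder* lies between two curves equidistant from a simple closed geodesic, within a tubular neighbourhood of it. A *bubble decomposition* is a finite invariant family of clean sets of these two types, with disjoint closures.

The components $\Sigma_v$ of the complement are the *thick components*. Write $g_v,n_v,\mu_v$ for the genus, number of boundary circles and mass of $\Sigma_v$. A conformal metric is *$B$-bounded* on $\Sigma_v$ if the density of $\mu$ is at most $B$, while the injectivity radius, the boundary lengths, and the distances in $\Sigma_v$ between boundary circles are at least $1/B$.

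**Groman's theorem** [G]. *There are an invariant conformal metric $h$ of constant curvature on $S$ and a bubble decomposition such that:*

1. *On each annulus $I$ of the decomposition, $e_{st}\le C\exp(-c\operatorname{dist}_{st}(\cdot,\partial I))$.*
2. *Each thick component has $\mu_v\ge c$ or $2g_v+n_v\ge3$.*
3. *The metric $h_v=(2(g_v+1)/d_v)^2h$, where $d_v=\operatorname{diam}_h\Sigma_v$, is $Ce^{C(\mu_v+n_v)}$-bounded on $\Sigma_v$.*

Swaminathan [Sw] proved a counterpart for genus zero stable maps with $\ell$ marked points and energy at most $A$. The target has bounded geometry, and the images lie in a compact set $K$.

On a stable $n$-pointed genus zero curve, each triple $\mathbf t$ of marked points defines a degree one map $\pi_{\mathbf t}$ to the unit sphere, sending the triple to the cube roots of unity. These maps embed the curve in a product of spheres, with metric
$$d(x,y)=\max_{\mathbf t}d_{S^2}(\pi_{\mathbf t}x,\pi_{\mathbf t}y).$$
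A *decoration* of a stable map adds marked points to make its domain such a curve. The distance between decorated maps is the Hausdorff distance between their graphs. Here one uses the maximum metric, with target distances divided by a constant $\lambda_0$ of the geometry.

Swaminathan finds decorations with $n=O(A+\ell+1)$ for which
$$\operatorname{dist}(u(x),u(y))\le\Lambda\lambda_0\,d(x,y)\quad\text{whenever }d(x,y)\le1, \tag{1.1}$$
where $\log\Lambda$ is of order $A+\ell$. He covers the moduli space by $N$ neighbourhoods. Each consists of the maps having some decoration within $4\delta$ of a given decorated map. For fixed $\delta$, his $\log\log N$ is of order $(A+\ell)^4$.

To my knowledge, these are the best previous bounds for general targets.

### New results

For finite $Q\subset S$, let $h_Q$ be the complete hyperbolic metric of $S\setminus Q$, when it exists.

**Theorem A.** *For every $0<\varepsilon\le\varepsilon_0$ there is an invariant set $P\subset S$ with $|P|\le CE/\varepsilon$ and the following property. For every finite invariant $Q\supseteq P$, the surface $S\setminus Q$ is hyperbolic, and*
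$$e_{h_Q}(x)\le C\varepsilon\,\exp\big(-c/\operatorname{inj}_{h_Q}(x)\big)\qquad\text{for all }x\in S\setminus Q.$$

The order $E/\varepsilon$ is optimal, since Gauss–Bonnet gives $E\le2\pi(2g-2+|P|)\sup e_{h_P}$.

**Theorem B.** *There are a metric $h$ and a bubble decomposition with at most $3g+CE$ annuli, satisfying all of Groman's conclusions (1)–(3), together with a smooth invariant conformal metric $\hat h$ on $S$ such that:*

4. *The metric $\hat h$ is $C$-bounded on every thick component. Its curvature there, the geodesic curvature of the boundary, and each of their derivatives are bounded by absolute constants.*
5. *The area and intrinsic diameter of $(\Sigma_v,\hat h)$ are at most $C(\mu_v+n_v+g_v)$.*

Thus all four of Groman's exponential bounds become constants in $\hat h$. This is impossible in the metrics $h_v$.

**Theorem C.** *For every $a>0$ there are $\beta>0$ and rational maps $u_n:S^2\to S^2$, with energies $E_n\to\infty$, having the following property. For every round metric $h$ and every bubble decomposition with $e_{st}\le a$ on its annuli, some thick component has $\sup e_{h_v}\ge e^{\beta E_n}$.*

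On the sphere, (2) implies $n_v\le CE$, because each branch of the dual tree contains a leaf. So no subexponential function of $\mu_v+n_v$ can be used in (3).

**Theorem D.** *In Swaminathan's setting, with $C$ depending only on the bounds on the geometry, there is $n\le C(A+\ell+1)$ such that:*

(i) *Every stable map has an $n$-pointed decoration satisfying (1.1) with $\Lambda=1$.*

(ii) *Let $0<\delta\le1$, and suppose $K$ is covered by $\nu$ sets of diameter at most $\lambda_0\delta$. Then the moduli space is covered by at most*
$$\ell!\,(2\nu/\delta)^{C(A+\ell+1)/\delta^2}$$
*of Swaminathan's neighbourhoods, centred at decorated maps as in (i).*

I do not claim that the dependence on $\delta$ is optimal.

**Origins of the method.** Puncturing the domain goes back to Gromov [Gr, §1.5]; see also [H] and [BEHWZ, Lemma 10.7]. Those arguments fix an energy bound in advance. For the target $\mathbb{CP}^1$, a uniform Lipschitz bound follows classically from the Schwarz lemma with $P=u^{-1}\{0,1,\infty\}$. For general targets we combine Brody's rescaling [Br] with a Vitali-type selection and Koebe's theorems. The count in Theorem D(ii) uses quadtrees and nested nets, standard devices of computational geometry.

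## 2. Choosing the punctures

We use the Koebe and Bieberbach estimates [Po]. If $f:\mathbb D\to\mathbb C$ is injective and holomorphic, and $a=|f'(0)|$, then
$$f(\mathbb D_r)\supset f(0)+\mathbb D_{ra/4},\qquad |f''(0)|\le4a.$$
For $|z|\le1/8$, also $|f(z)-f(0)|\le2a|z|$ and $|f'(z)|\ge a/2$.

**Lemma 1.** *Every disc $\phi$ with $\mu(\phi(\mathbb D))<\delta_1$ satisfies $e_\phi(0)\le64c_1\mu(\phi(\mathbb D))$.*

*Proof.* If $g\ge1$, lift $\phi$ to a map $f$ into the universal cover $\mathbb C$ or $\mathbb D$, with $f(0)=0$. If $g=0$, obtain $f$ by placing $\phi(0)$ at $0$ and an omitted point at $\infty$. With $a=|f'(0)|$, the disc $\mathbb D_{a/4}$ projects injectively into $\phi(\mathbb D)$. It suffices to show that (G) applies to $\mathbb D_{a/8}$.

On the sphere, $\partial\Sigma$ is a circle, so its intersection with a round disc is connected. Otherwise, each $w\in\mathbb D_{a/8}$ lying over $\partial\Sigma$ is fixed by a reflection $\tilde\sigma$ lifting $\sigma$. We have $|\tilde\sigma(0)|\le2|w|<a/4$, and $\tilde\sigma(0)$ lies over $\sigma\phi(0)$. Injectivity determines $\tilde\sigma(0)$, and hence $\tilde\sigma$. So these points $w$ form a single geodesic arc. ∎

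Call $\phi$ an *$\varepsilon$-disc* if $e_\phi(0)=\varepsilon$ and $e_\phi\le4\varepsilon$ on $\mathbb D$. Its *core* is $\phi(\mathbb D_{r_0})$, where $r_0=1/128$. Assume $8\pi\varepsilon_0<\delta_3$.

**Lemma 2.** *A disc $\psi$ with $e_\psi(0)\ge16\varepsilon$ contains an $\varepsilon$-disc.*

*Proof.* Put $F=\sqrt{e_\psi}$. Let $z_0$ maximize $(\frac12-|z|)F(z)$ on $|z|\le\frac12$, and put $r=\frac12(\frac12-|z_0|)$. Then $rF(z_0)\ge\sqrt\varepsilon$, and $F\le2F(z_0)$ on $z_0+\mathbb D_r$. Take $\phi(z)=\psi(z_0+\sqrt\varepsilon\,z/F(z_0))$. ∎

**Lemma 3.** *If the cores of two $\varepsilon$-discs meet, each disc contains the core of the other.*

*Proof.* If $g\ge1$, lift the discs to the universal cover so that their cores meet. If $g=0$, their total mass is at most $8\pi\varepsilon<E$, so they omit a common point, which we place at $\infty$. In both cases we get injective maps $f_1,f_2:\mathbb D\to\mathbb C$. Put $a_i=|f_i'(0)|$, with $a_2\le a_1$.

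Since $|f_1(0)-f_2(0)|<4r_0a_1$, we have $f_2(0)=f_1(z)$ for some $|z|<16r_0=1/8$. Comparing the densities at this point gives
$$\frac{\varepsilon}{a_2^2}\le\frac{4\varepsilon}{|f_1'(z)|^2}\le\frac{16\varepsilon}{a_1^2}.$$
Hence $a_1\le4a_2$. Both cores lie within distance $6r_0a_1<a_2/4$ of both centres, so they lie in both discs. ∎

**Proposition 4.** *There is a finite invariant set $P$ such that:*

(a) *every disc $\phi$ avoiding $P$ has $e_\phi(0)<16\varepsilon$;*

(b) *there are pairwise disjoint discs $\psi_p$, for $p\in P$, with $\psi_p(0)=p$ and $\mu(\psi_p(\mathbb D_{4/5}))\ge c\varepsilon$.*

*In particular, $|P|\le CE/\varepsilon$.*

*Proof.* For an $\varepsilon$-disc $\phi$, let $Z(\phi)$ be the union of its core and the conjugate core. Lemma 1 gives $\mu(\phi(\mathbb D_{r_0/4}))\ge c\varepsilon$. So there is a finite maximal family $(\phi_i)$ with the $Z(\phi_i)$ pairwise disjoint.

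If $\phi_i(\mathbb D_{r_0/2})$ meets $\partial\Sigma$, choose $p_i$ in the intersection and put $r_i=r_0$. Otherwise put $p_i=\phi_i(0)$ and $r_i=r_0/2$. Let $P$ consist of the $p_i$ and their conjugates.

Let $\psi_{p_i}$ parametrize $\phi_i(\mathbb D_{r_i})$, with centre $p_i$. Points of $\mathbb D_{1/2}$ have mutual pseudohyperbolic distance less than $4/5$. Hence $\psi_{p_i}(\mathbb D_{4/5})\supset\phi_i(\mathbb D_{r_i/2})$, which has mass at least $c\varepsilon$. If $\sigma p_i\ne p_i$, use the conjugate disc for $\sigma p_i$; it lies on the other side of $\partial\Sigma$. This proves (b).

A disc violating (a) contains an $\varepsilon$-disc $\phi$, by Lemma 2. By maximality, the core of $\phi$ meets the core of some $\phi_i$, or of the conjugate $\varepsilon$-disc $z\mapsto\sigma\phi_i(\bar z)$. By Lemma 3, $\phi(\mathbb D)$ then meets $P$, a contradiction. ∎

## 3. Proof of Theorem A

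Fix $P$ as in Proposition 4.

**Lemma 5.** *For small enough $\varepsilon_0$, every clean cylinder avoiding $P$ satisfies*
$$\mu\{\tau\ge1\}\le C\varepsilon<\delta_1,\qquad e_{st}\le C\varepsilon e^{-c_3\tau}\ \text{ on }\{\tau\ge1\}.$$

*Proof.* Proposition 4(a), applied to flat unit discs, gives $e_{st}\le16\varepsilon$ where $\tau\ge1$. The subcylinders $I_r=\{|s|<r\}$ are clean, because $\sigma$ acts on an invariant cylinder by a flat isometry.

Fix $t>c_2$ with $e^{-c_3t}\le\frac12$. If $r\le T-1$ and $\mu(I_r)<\delta_2$, then
$$\mu(I_r)\le\tfrac12\mu(I_r)+64\pi t\varepsilon.$$
This follows from (C) and the density bound if $r>t$, and from the density bound alone if $r\le t$. Thus $\mu(I_r)<\delta_2$ implies $\mu(I_r)\le128\pi t\varepsilon$.

Choose $\varepsilon_0$ with $128\pi t\varepsilon_0<\min(\delta_1,\delta_2)$. Continuity in $r$ then gives $\mu(I_{T-1})\le128\pi t\varepsilon$.

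By (C) for $I_{T-1}$, the unit disc about a point of depth $\tau>c_2+2$ has mass at most $C\varepsilon e^{-c_3\tau}$. Lemma 1 gives the estimate there. At smaller depths the bound $16\varepsilon$ suffices. ∎

**Hyperbolicity.** Suppose $g=0$ and $|P|\le2$. Enlarge $P$ to an invariant pair. Its complement is exhausted by clean cylinders, so Lemma 5 gives $E\le C\varepsilon$.

Suppose $g=1$ and $P=\emptyset$. Scale the flat metric to have systole $2\pi$. The density is then at most $16\varepsilon$. If the area is at most $100$, then $E\le C\varepsilon$. Otherwise the shortest lattice vector is unique up to sign. Cut along a shortest closed geodesic, chosen through a point of $\partial\Sigma$ in the bordered case. This leaves a clean cylinder, and again $E\le C\varepsilon$.

For small $\varepsilon_0$, both cases contradict (Q). So $S\setminus Q$ is hyperbolic for every finite $Q\supseteq P$.

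**Tubes.** We recall the collar theorem [Bu, Chapter 4]. The standard collars of the simple closed geodesics of length $l\le1$, and the standard cusps, are pairwise disjoint. Call them *tubes*. On each tube $h_Q=\rho^2|d\zeta|^2$, as follows.

* A collar is a cylinder with $T=\frac{2\pi}{l}\big(\frac\pi2-\arctan\sinh\frac l2\big)$ and $\rho=\frac{l}{2\pi\cos(ls/2\pi)}$.
* A cusp is $(\pi,\infty)\times S^1$ with $\rho=1/s$. Here we put $\tau=s-\pi$.

On tubes,
$$\rho\ge\frac1{\tau+\pi},\qquad \rho\asymp\operatorname{inj}\asymp\frac1{1+\tau}, \tag{3.1}$$
with absolute constants. Elsewhere $\operatorname{inj}$ has an absolute positive lower bound.

**The estimate.** The isometry $\sigma$ permutes the tubes and preserves depth. So Lemma 5 applies to collars, and by exhaustion to cusps. Where $\tau\ge1$, it gives
$$e_{h_Q}=\rho^{-2}e_{st}\le C\varepsilon(\tau+\pi)^2e^{-c_3\tau}\le C\varepsilon e^{-c/\operatorname{inj}}.$$
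Every other point is the centre of an embedded hyperbolic disc of fixed radius. There Proposition 4(a) gives $e_{h_Q}\le C\varepsilon$, and $e^{-c/\operatorname{inj}}$ is bounded below. ∎

## 4. Proof of Theorem B

Take $\varepsilon=\varepsilon_0$ and $Q=P$. The thin part will consist of the middles of the long collars, adjusted to be geodesic annuli or cylinders.

**Lemma 6.** *Let $F$ be an injective holomorphic map from a cylinder with $T>2$ to $\mathbb C^*$, with winding number $m\in\{0,\pm1\}$. Then $\log F=m\zeta+a+R(\zeta)$, where $R$ has mean zero on each circle and*
$$|R^{(j)}|\le C_je^{-\tau}\quad\text{on }\{\tau\ge2\},\qquad j\ge0.$$
*The constants $C_j$ are absolute.*

*Proof.* Koebe's theorem on unit discs gives $|F'/F|\le4$ where $\tau\ge1$. So in the expansion $F'/F=\sum b_ke^{k\zeta}$ we have $b_0=m$ and $|b_k|\le4e^{-|k|(T-1)}$. Integrate term by term. ∎

### Step 1. The two metrics

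On a cusp, $z=e^{-\tau-i\theta}$ extends to a coordinate across the puncture. Replace $h_P$ there by a fixed smooth rotationally symmetric conformal metric that agrees with it for $\tau\le1$. This defines $\hat h$. Call the regions $\{|z|<e^{-1}\}$ *caps*.

For $g\ge1$, let $h$ be the hyperbolic metric, or the flat metric of unit area, on $S$.

For $g=0$, place an invariant pair of points of $P$ at $0,\infty$. If $\sigma$ exchanges them, rescale so that $\sigma(z)=1/\bar z$. Otherwise rescale so that a third point of $P$ has modulus $1$. Let $h$ be the standard round metric. It is invariant, and
$$P\setminus\{0,\infty\}\ \text{ meets both }\{|z|\le1\}\text{ and }\{|z|\ge1\}. \tag{4.1}$$

### Step 2. The annuli

We use large absolute constants $D_0\ll D$. Put $S'=S$ if $g\ge1$, and $S'=\mathbb C^*$ if $g=0$. For each collar with $T>D+2$, let $N$ be its part $\{\tau>D_0\}$. We define an injective holomorphic map $F:N\to\mathbb C^*$ of winding number $\pm1$.

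*Suppose $N$ is essential in $S'$.* Lift it to the corresponding annular cover, realized as $\mathbb C^*$ or a round annulus, and let $F$ be this lift. Level sets of $|F|$ are equidistant from a simple closed $h$-geodesic.

*Suppose $N$ is inessential in $S'$.* It encloses a unique closed disc $B\subset S'$. Choose $q\in B$. If $N$ is invariant, so is $B$, and by Brouwer's theorem we may take $q$ fixed by $\sigma$. Lift $N\cup B$ to the universal cover of $S$. Let $F$ be the standard coordinate centred at $q$, in which $h$ is rotationally symmetric.

On the sphere, this requires that $N\cup B$ omit the antipode of $q$. By Lemma 6 with $m=0$ and the maximum principle, $\arg z$ oscillates by less than $1$ on $N\cup B$ when $D_0$ is large. So the antipode is omitted.

In both cases, apply Lemma 6 to $F$ and set
$$I=\{x\in N:\ \tau(x)>D-1,\ \ \big|\log|F(x)|-\operatorname{Re}a\big|<T-D\}.$$
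For large $D$, we have $|R|,|R'|\le1/10$ on $\{\tau\ge D-2\}$. Hence $I\supset\{\tau\ge D+1\}$, and its two boundary circles are graphs over $\theta$ with absolute bounds on each derivative. Moreover, $F(I)$ is a round annulus.

In the inessential case, $I$ is a geodesic annulus about $q$. Its outer radius is less than $\operatorname{inj}_h(q)$, because $N\cup B$ is embedded.

In the essential case, $I$ is a geodesic cylinder. This is clear for $g\le1$. For $g\ge2$, the Schwarz lemma gives $h\le h_P$. By (3.1), the collar circles through points of $I$ have $h$-length $O(1/D)$. So $I$ lies in the standard collar of the homotopic $h$-geodesic.

If $N$ is invariant, $\sigma$ preserves $\log|F|$ up to sign and an additive constant. Since $\operatorname{Re}a$ is the mean of $\log|F|$ on $\{s=0\}$, the set $I$ is invariant. For a pair of collars exchanged by $\sigma$, make conjugate choices.

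We have obtained a bubble decomposition with at most $3g-3+|P|$ annuli. The standard coordinate on $I$ is $\log F$, so Lemma 5 and the bounds on $R$ give (1).

### Step 3. The uniform bounds (4)

The thick part meets collars only at depth at most $D+2$. By (3.1) and the construction of the caps:

$(*)$ *Each thick point is the centre of a disc $\phi$, containing at most one point of $P$, with $\phi^*\hat h=e^{2w}|dz|^2$, where $w$ and each of its derivatives have absolute bounds.*

This gives the curvature bounds and a lower bound for the injectivity radius in $S$. The boundary circles are the graphs of Step 2. They have disjoint one-sided neighbourhoods of fixed width in the thick part. This gives all the boundary estimates.

Theorem A bounds $e_{\hat h}$ outside the parts $\{\tau\ge2\}$ of the cusps. On those parts, and at the punctures, apply Lemma 1 to $z$-discs of fixed radius inside the cap. The cap has mass less than $\delta_1$ by Lemma 5. This proves (4).

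The same description shows that intrinsic balls in $(\Sigma_v,\hat h)$ of radius $r\le c$ have area at least $cr^2$.

### Step 4. Stability (2) and size (5)

Let $m_v=|P\cap\Sigma_v|$. Apply the Schwarz lemma to $\psi_p:\mathbb D\setminus\{0\}\to S\setminus P$. It shows that each point of $\psi_p(\mathbb D_{4/5})\setminus\{p\}$ lies on a loop around $p$ of $h_P$-length at most $2\pi/\log(5/4)<29$.

This loop represents a parabolic class, so it cannot lie in a collar. By (3.1), a point at depth $\tau$ in a collar is at distance at least $\log(1+\tau/\pi)$ from its boundary. For large $D$, the connected set $\psi_p(\mathbb D_{4/5})$ therefore misses the thin part. Proposition 4(b) gives
$$m_v\le C\mu_v. \tag{4.2}$$

Cut $S\setminus P$ along the central geodesics of the collars used in Step 2. The piece containing $\Sigma_v\setminus P$ has hyperbolic area
$$2\pi(2g_v-2+n_v+m_v)>0.$$
If $2g_v+n_v\le2$, it follows that $m_v\ge1$, and so $\mu_v\ge c$. This is (2). Adding the areas of the caps and using (4.2) gives the area bound in (5). The diameter bound follows by packing small balls along a shortest path.

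### Step 5. Recovering (3)

Write $h=\lambda^2\hat h$. We first show that on the thick part
$$|\nabla\log\lambda|_{\hat h}\le C,\qquad \operatorname{inj}_h\ge c\lambda. \tag{4.3}$$

Take $\phi$ as in $(*)$. For $g\ge1$, lift it to $f$ with $f(0)=0$. The logarithm of the conformal factor of $\phi^*h$ has gradient of norm $|f''(0)/f'(0)|\le4$ at $0$. Also $\mathbb D_{|f'(0)|/4}$ projects injectively to $S$. This gives (4.3).

For $g=0$, by (4.1), $\phi$ omits two points at spherical distance at least $\pi/2$. Rotate them to $\infty$ and a point of $\overline{\mathbb D}$, and call the resulting map $f$. Koebe's theorem gives $|f'(0)|\le4(1+|f(0)|)$. Hence $2|f'|/(1+|f|^2)$ and its logarithmic gradient are bounded at $0$. Since $\operatorname{inj}_h=\pi$, (4.3) follows.

Next we show that
$$\operatorname{osc}_{\Sigma_v}\log\lambda\le C(1+\mu_v+n_v). \tag{4.4}$$
For $g\le1$, this follows from (4.3) and (5).

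For $g\ge2$, let $Y$ be $\Sigma_v$ minus its caps. The Schwarz lemma gives $\lambda\le1$ on $Y$, and $\lambda\le C$ on $\Sigma_v$ by $(*)$. Both metrics are hyperbolic on $Y$, so $\Delta_{\hat h}\log\lambda=\lambda^2-1$ there. By the divergence theorem and (4.3),
$$\int_Y(1-\lambda^2)\,dA_{\hat h}\le C(n_v+m_v).$$
Thus $\Sigma_v\cap\{\lambda\le\frac12\}$ has area at most $C(n_v+\mu_v)$. For each integer $j\ge2$ attained by $-\log\lambda$ on $\Sigma_v$, choose a point where it is attained. By (4.3), intrinsic balls of a small fixed radius about these points are disjoint and lie in $\{\lambda\le\frac12\}$. So there are at most $C(n_v+\mu_v)$ such integers, which proves (4.4).

Finally, (5) gives $d_v\le C(\mu_v+n_v+g_v)\max_{\Sigma_v}\lambda$. With (4.4), this yields
$$\frac{2(g_v+1)}{d_v}\,\lambda\ge ce^{-C(\mu_v+n_v)}\quad\text{on }\Sigma_v.$$
The left side is the ratio of lengths in $h_v$ and $\hat h$. So (3) follows from (4) and (4.3). ∎

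## 5. Proof of Theorem C

Write $z=e^\zeta$ with $\zeta=s+i\theta$, and put $f^\#=2|\partial_\zeta f|/(1+|f|^2)$. Distances in the domain are measured in $\zeta$ unless stated otherwise. Let
$$W(z)=\prod_{j\in\mathbb Z}\Big(\frac{z-e^j}{z+e^j}\Big)^2,$$
and let $W_n$ be the product over $|j|\le n$. Then $W$ is a nonconstant elliptic function of $\zeta$. We have $W/W_n\to1$ uniformly on $|s|\le n/2+1$, so $W_n^\#-W^\#\to0$ uniformly on $|s|\le n/2$.

Surround the critical points of $W$ by small discs of equal radius whose doubles are disjoint. Outside these discs $W^\#$ is bounded below, and every path of diameter at least $1$ has a definite length outside them. So there is $\kappa>0$ with the following property for large $n$. Every path of diameter at least $1$ in the strip $|s|\le n/2$ has $W_n$-image of length at least $\kappa$, and contains a point where $W_n^\#\ge\kappa$.

Fix an integer $k$ with $\kappa\lfloor k/10\rfloor>2\pi\sqrt a$. Put
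$$u_n(z)=W_n(z^k),\qquad R=\frac n{2k}.$$
The energy of $u_n$ is $E_n=8\pi k(2n+1)$.

Take $h$, scaled to curvature $1$, and a decomposition as in the theorem. The closure of each annulus is a union of concentric $h$-circles whose images have length at most $2\pi\sqrt a$. Suppose such a circle passes through a point $x$ with $|s(x)|\le R-1$. By the choice of $k$, it stays within $1/10$ of $x$. So does one of the two discs it bounds.

Start with the segment $\{\theta=0,\ |s|\le R-2\}$. Detour around the maximal small discs bounded by the boundary circles it meets, moving its endpoints out of such discs if necessary. This gives a path $\gamma$ in $\{|s|\le R-1\}$ from $s\le-R+3$ to $s\ge R-3$ that meets no boundary circle.

The path cannot lie in an annulus of the decomposition. If it did, each of its points would be within $1/10$ of one of the two antipodal centres of that annulus. So $\gamma$ lies in a thick component $\Sigma_v$.

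Choose $x,y\in\gamma$ with $s(x)\le-R+4$, $s(y)\ge R-4$, and $u_n^\#\ge\kappa$ at both points. Write $h=\lambda^2|d\zeta|^2$. The chordal distance formula, which holds for every round metric by Möbius covariance, gives
$$d_v^2\ge\lambda(x)\lambda(y)\frac{|x-y|^2}{|x||y|}\ge c\,\lambda(x)\lambda(y)e^{2R}.$$
Here $|\cdot|$ refers to the coordinate $z$. Since $e_{h_v}=d_v^2(u_n^\#)^2/(4\lambda^2)$, we obtain
$$\sqrt{e_{h_v}(x)e_{h_v}(y)}\ge c\kappa^2e^{2R}.$$
The ratio $R/E_n$ tends to a positive limit. Discarding finitely many $n$ finishes the proof. ∎

## 6. Proof of Theorem D

Constants now depend on the bounds on the geometry. We use two local estimates from [Sw, Lemmas 2.2 and 2.3]. The first is (G). It implies (Q) on a nonconstant sphere, by taking discs with arbitrarily large derivative.

The second says that if $|du|$ is below a fixed constant on a closed cylinder of energy $E'$, then $|du|\le C\sqrt{E'}e^{-\tau}$ at depth $\tau\ge1$.

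Apply Proposition 4, which uses only (G) and (Q), to each nonconstant component. Mark the points of $P$ that are not already special, that is, marked or nodal. Add three more points to each such component. There are at most $CA$ such components, so the domain $\Gamma$ is now stable with at most $\ell+CA/\varepsilon$ marked points. Add arbitrary points to reach a common number $n$.

On a cylinder without special points, $|du|\le C\sqrt\varepsilon$ where $\tau\ge1$. For small $\varepsilon$ the second estimate applies to this subcylinder. Its energy therefore satisfies $E'\le Ct\varepsilon+Ce^{-2t}E'$ for every $t\ge2$. Fixing $t$ large gives $E'\le C\varepsilon$, and hence
$$|du|\le C\sqrt\varepsilon\,e^{-\tau}\qquad(\tau\ge2). \tag{6.1}$$

### The Lipschitz bound

Fix a component, with set of special points $Q$. Up to isometries of the sphere, the nonconstant restrictions of the $\pi_{\mathbf t}$ are exactly the Möbius maps attached to triples in $Q$.

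For a triple $\mathbf t=(p_1,p_2,p_3)$ in $\mathbb C$, put $w_1=|p_2-p_3|^2$, and cyclically. The length density of the pulled-back round metric is
$$\lambda_{\mathbf t}(z)=\frac{2\sqrt{3w_1w_2w_3}}{\sum w_i|z-p_i|^2}. \tag{6.2}$$
Indeed, this expression is Möbius covariant and is correct for the cube roots of unity. By the chordal distance formula, the distance $d_{\mathbf t}$ between $\pi_{\mathbf t}(0)$ and $\pi_{\mathbf t}(\infty)$ satisfies
$$\sin^2\frac{d_{\mathbf t}}2=\frac{3w_1w_2w_3}{(\sum w_i)(\sum w_i|p_i|^2)}. \tag{6.3}$$

**Claim 1.** *Away from $Q$, we have $|du|\le C\sqrt\varepsilon\max_{\mathbf t}\lambda_{\mathbf t}$.*

Place the given point at $\infty$, and normalize so that $0,1\in Q$ and $\operatorname{diam}Q=1$. Put $r=\max_{q\in Q}\min(|q|,|q-1|)$. In the coordinate $1/z$, formula (6.2) for a triple $(0,1,q)$ gives $\max\lambda_{\mathbf t}\ge r/\sqrt3$ at our point.

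Proposition 4(a) on $\{|z|>1\}$ gives $|du|\le C\sqrt\varepsilon$ there. This suffices if $r\ge1/100$. Otherwise put $\xi=z/(z-1)$. The cylinder $2r<|\xi|<1/(2r)$ avoids $Q$, and our point $\xi=1$ has depth $\log(1/(2r))$. By (6.1), $|du|\le C\sqrt\varepsilon\,r$ there. This proves the claim.

**Claim 2.** *Let $x,y\notin Q$ be points of the component with $d(x,y)\le1.1$. They are joined by a path along which $\int\max_{\mathbf t}\lambda_{\mathbf t}\le C\,d(x,y)$.*

Place $x=0$ and $y=\infty$. The quantity (6.3) is then less than $2/5$ for every triple.

First, no triple in $Q$ has all pairwise angles at $0$ at least $\pi/2$. Otherwise order it so that $w_1\le w_2\le w_3$. Then $|p_1|^2\le w_2$ and $|p_2|^2+|p_3|^2\le w_1$, so $\sum w_i|p_i|^2\le w_1(w_2+w_3)$. With $b=w_3/w_2\in[1,4]$, the quantity (6.3) is at least
$$\frac{3b}{(1+b)(2+b)}\ge\frac25,$$
a contradiction. Hence one of three equally spaced sectors of half-angle $\pi/12$ avoids $Q$. Rotate its axis to the positive real ray.

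On this ray $|r-p_i|^2\ge c(r^2+|p_i|^2)$. So (6.2) and (6.3) give
$$\lambda_{\mathbf t}(r)\le C\,d(x,y)\frac{\rho_{\mathbf t}}{r^2+\rho_{\mathbf t}^2},\qquad \rho_{\mathbf t}^2=\frac{\sum w_i|p_i|^2}{\sum w_i}. \tag{6.4}$$

Now order the triple so that $|p_1|\le|p_2|\le|p_3|$. Then $\rho_{\mathbf t}^2\le17|p_2|^2$. This is clear if $|p_3|\le2|p_2|$, and otherwise follows from $w_3\le4|p_2|^2$ and $w_1\ge|p_3|^2/4$. The inversion $z\mapsto1/z$ inverts $\rho_{\mathbf t}$, so in fact $\rho_{\mathbf t}\asymp|p_2|$.

As $|p_1/p_2|$ and $|p_2/p_3|$ tend to $0$, the quantity (6.3) tends to $3/4$. Therefore every point of $Q$ has modulus comparable, with an absolute constant, to $\rho_-=\min_Q|q|$ or to $\rho_+=\max_Q|q|$. The same then holds for every $\rho_{\mathbf t}$. By (6.4),
$$\max_{\mathbf t}\lambda_{\mathbf t}(r)\le C\,d(x,y)\sum_\pm\frac{\rho_\pm}{r^2+\rho_\pm^2}.$$
Integrating over $r>0$ proves the claim.

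By the two claims and continuity, $\operatorname{dist}(u(x),u(y))\le C\sqrt\varepsilon\,d(x,y)$ whenever $x,y$ lie on one component and $d(x,y)\le1$.

For general $x,y$ with $d(x,y)\le1$, take the shortest chain of components joining them, with entry and exit points $x_i,y_i$. A map $\pi_{\mathbf t}$ is nonconstant on only one component, so $d(x_i,y_i)\le d(x,y)$. Distinct nodes on a component are at distance at least $2\pi/3>1$. The chain therefore has at most two components. A sufficiently small fixed $\varepsilon$ now gives (i).

### The covering number

**Lemma 7.** *The space $(\Gamma,d)$ has a $\delta$-net of at most $Cn/\delta^2$ points.*

*Proof.* Give each component, minus its special points, its hyperbolic metric. The total area and the number of tubes are $O(n)$. By the Schwarz lemma for the thrice-punctured sphere, the $\pi_{\mathbf t}$ are uniformly Lipschitz. So the region outside the parts $\{\tau\ge2\}$ of the tubes needs $O(n/\delta^2)$ points.

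Consider a tube, and a triple of special points of its component. Two of the three points lie on the same side of the tube. Compose $\pi_{\mathbf t}$ with one of three fixed Möbius maps to send these to $0,\infty$. Lemma 6 with $m=0$ then gives $\lambda_{\mathbf t}\le Ce^{-\tau}$ in the flat metric, for $\tau\ge2$.

The band $j\le\tau\le j+1$ thus needs $C(1+e^{-2j}/\delta^2)$ points. All bands with $j>\log(1/\delta)$ together need $C$ points. The total is $O(\delta^{-2})$ per tube. ∎

**Lemma 8.** *For $0<\eta\le1/100$ and $m\ge3$, there is a list of at most $\eta^{-Cm}$ subsets of $\mathbb C$ with the following property. Every $m$-point set $Q\subset\mathbb C$ has a bijection to a member of the list that changes each cross-ratio by at most $C\eta$ in the spherical metric.*

*Proof.* For $B\subset Q$, put $\operatorname{gap}B=\operatorname{dist}(B,Q\setminus B)$. Call $B$ an *$\eta$-cluster* if $2\le|B|<|Q|$ and $\operatorname{diam}B<\eta\operatorname{gap}B$. Any two clusters with parameters less than $1$ are nested or disjoint.

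*Removing clusters.* By induction on $|Q|$, we construct a bijection $Q\to Q'$ such that $Q'$ has no $\eta/3$-cluster, and every ratio $(p-q)/(p-r)$ of modulus at most $1$ changes by at most $10\eta$.

Partition $Q$ into *blocks*: the maximal $\eta$-clusters and the remaining single points. Replace each cluster block $B$ by a similar copy of the inductively constructed $B'$, of diameter $\eta\operatorname{gap}B$, placed so as to meet $B$. Its points move by at most $2\eta\operatorname{gap}B$. So differences between points in distinct blocks change with relative error at most $4\eta$.

If $p,q,r$ lie in one block, the bound on the ratio holds by induction. If $p,q$ lie in one block and $r$ does not, both ratios have modulus at most $2\eta$. Otherwise $q$ and $r$ both lie outside the block of $p$, and the relative error bound applies.

The new cluster blocks are $2\eta$-clusters. So an $\eta/3$-cluster of $Q'$ would lie properly in a block, equal a block, or be a union of several blocks. The first case is excluded by induction, and the second by the chosen diameter. In the third, it comes from an $\eta$-cluster of $Q$, contradicting maximality. This completes the construction.

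If $a,b$ are the closest pair among four points $a,b,p,q$, then
$$\frac{(b-p)(a-q)}{(a-p)(b-q)}=\Big(1-\frac{a-b}{a-p}\Big)\Big(1-\frac{b-a}{b-q}\Big).$$
Hence all cross-ratios change by $O(\eta)$ in the spherical metric.

*Rounding.* Normalize $Q'$ to have diameter $1$ and lie in $[0,2)^2$. For $p\in Q'$, let $k(p)$ be the least integer with $2^{-k(p)}\le\eta\operatorname{gap}\{p\}$. Replace $p$ by the centre of its dyadic square of side $2^{-k(p)}$. Differences change with relative error at most $2\eta$, so cross-ratios again change by $O(\eta)$.

These squares are the leaves of a subtree of the dyadic tree. It suffices to show that this subtree has $O(m\log(1/\eta))$ vertices, since there are at most $16^V$ rooted subtrees with $V$ vertices.

Choose nested maximal $2^{-k}$-separated sets $Y_k\subset Q'$, for $k\in\mathbb Z$. A vertex at level $k\ge1$ contains a point $p$ with $\operatorname{gap}\{p\}<2^{1-k}/\eta$. Choose $y\in Y_k$ with $|p-y|<2^{-k}$. Each $y$ accounts for at most nine vertices at this level.

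Put $B=Q'\cap(y+\mathbb D_{2^{-k}})$, a proper subset of $Q'$. Then $\operatorname{gap}B\le6\cdot2^{-k}/\eta$. If $B=\{p\}$, this holds by the choice of $p$; otherwise it holds because $B$ is not an $\eta/3$-cluster. Hence some $y'\in Y_k\setminus\{y\}$ satisfies $|y-y'|<8\cdot2^{-k}/\eta$.

Let $j=\lceil\log_2(16/\eta)\rceil$. For those $y$ lying in $Y_{k-j}$, the points $y'$ are distinct and lie outside $Y_{k-j}$. So level $k$ has at most $18|Y_k\setminus Y_{k-j}|$ vertices. Summing over $k$ gives at most $18jm+5$ vertices in all. ∎

*Proof of (ii).* For each decorated map from (i), choose a net $(x_i)$ as in Lemma 7, of a common cardinality. Perturb the domain, with its marked points and net, to a smooth curve with $m\le Cn/\delta^2$ distinct points. Do this so that each $\pi_{\mathbf t}(x_i)$ moves by at most $\eta=c\delta$. Apply Lemma 8.

Record the resulting member of the list. For each of its points, also record which of the following it is:

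* an original marked point, together with its label;
* an added marked point;
* a net point $x_i$, together with a set of the cover of $K$ containing $u(x_i)$.

The number of possible records is at most
$$\eta^{-Cm}(\nu+2)^m\,\ell!\le\ell!\,(2\nu/\delta)^{Cn/\delta^2}.$$

Suppose two maps have the same record. Relabel the added points of one to match the other; this does not change the metric $d$ on its domain. For small $c$, the graph points over corresponding net points are within distance $\delta$. By (i), these points form $\delta$-nets of the two graphs. So the decorated maps are within distance $2\delta$. Choosing one map for each record that occurs proves (ii). ∎

If the labels of the added points are prescribed in advance, as [Sw] also allows, the same proof gives the bound with $n!$ in place of $\ell!$.
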